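\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\hypersetup{linkcolor=blue,urlcolor=red,citecolor=red}

\title{Quantitative rapid boundary stabilization via a modal Gramian:\\ a short proof for the Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Xiang, Xiao and Zhang on the quantitative rapid boundary stabilization of the one-dimensional Allen--Cahn equation. The feedback law and the Lyapunov function are both read off from one matrix, the inverse of a Gramian of the low modes. This Gramian is a Cauchy matrix, and the low-frequency analysis reduces to bounding two traces. The sign of the cubic term then yields a closed scalar differential inequality, valid for $L^2$ data. The proof also lowers the stabilization cost from $e^{D\sqrt\lambda\ln\lambda}$ to $e^{D\sqrt\lambda}$, which gives null controllability with cost $e^{Q/T}$.
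\end{abstract}

{\bf Keywords.} Modal decomposition, Gramian, Cauchy matrix, quantitative stabilization
\vskip 5pt
{\bf AMS subject classifications.} 35K55, 93B05, 93D15

\section{Introduction}
\subsection{Motivation}

\noindent\textit{Modal decomposition and quantitative rapid stabilization.}
A control system is rapidly stabilizable if, for arbitrarily large $\lambda$, some feedback law makes its state satisfy
$$\|X(t)\|\le M_\lambda e^{-\lambda t}\|X(0)\|,\qquad\forall t\ge0.$$
The quantitative problem asks how fast the cost $M_\lambda$ grows with $\lambda$. For heat equations, the bound $e^{C\sqrt\lambda}$ was obtained by Coron--Nguyen \cite{CN} through backstepping, and by Xiang \cite{X} through the frequency Lyapunov method, which measures low and high frequencies differently. For more general parabolic equations with distributed controls, it is derived in \cite{LQ} from observability inequalities and linear--quadratic theory.

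In boundary control, modal decomposition produces feedback laws that involve only finitely many Fourier coefficients; see Coron--Tr\'elat \cite{CT} and Xiao--Zhang \cite{XZ}. Xiang, Xiao and Zhang \cite{XXZ} made this method quantitative for the Allen--Cahn equation, with cost $e^{D\sqrt\lambda\ln\lambda}$. They place the poles by Ackermann's formula and estimate the gain through an inverse Vandermonde matrix. They then diagonalize the closed loop, estimate its eigenvector matrix, and bound the solution of a Lyapunov equation from both sides. The nonlinear problem is treated first for compatible $H^1$ data, then globally in time by an $H^1$ estimate, and finally for $L^2$ data by smoothing. We know of no other proof of their theorem, and our aim is to give a simpler one.\\[-2mm]

\noindent\textit{Gramians and Cauchy matrices.}
The tools used below are classical. Stabilization by an inverse Gramian is Bass's method \cite{Ar}; see Komornik \cite{Ko} and Urquiza \cite{Ur} for infinite-dimensional versions. The Gram matrix of real exponentials is a Cauchy matrix, and products of the type \eqref{diag} below are familiar from the moment method \cite{FR}. Cauchy matrices also govern single-input pole placement \cite{MX} and appear in \cite{XXZ}.

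Three recent works are close to ours. Gagnon, Hayat, Marx, Xiang and Zhang \cite{GHMXZ} invert an infinite Cauchy matrix and obtain the cost $e^{c\lambda^{1/\alpha}}$ for linear systems of order $\alpha>1$, with a feedback involving all the modes. Xiao--Zhang \cite{GL} use a time-periodic Gramian of the low modes for the Ginzburg--Landau equation with a distributed control. The preprint \cite{KS} relates finite Cauchy matrices, Gramians and pole-placement gains for the linearized Kuramoto--Sivashinsky equation. No result of these papers is needed here.\\[-2mm]

Let $s\ge0$. As in \cite{XXZ}, the system under study is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
y_t=y_{xx}+y-y^3&\text{in }(s,+\infty)\times(0,1),\\[1mm]
y(t,0)=a(t),\quad y(t,1)=0&\text{for }t>s,\\[1mm]
a_t=(1-\frac{\pi^2}{4})a+u&\text{for }t>s,
\end{array}\right.
\end{equation}
with a scalar control $u$ and an initial datum $(y(s),a(s))=(y_0,a_0)$ in the space $\mathcal H=L^2(0,1)\times\mathbb R$, normed by $\|(y,a)\|_{\mathcal H}=\|y\|_{L^2(0,1)}+|a|$. Put $\psi(x)=\cos\frac{\pi x}{2}$ and $w=y-a\psi$. Then \eqref{sys} reads
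\begin{equation}\label{wsys}
w_t=w_{xx}+w-\psi u-y^3,\qquad w(t,0)=w(t,1)=0,\qquad a_t=\Big(1-\frac{\pi^2}{4}\Big)a+u.
\end{equation}
By a \textit{solution} on an interval $J$ starting at $s$ we mean a mild solution: $(y,a)\in C(J;\mathcal H)$, $y^3\in L^1_{\rm loc}(J;L^2(0,1))$, and \eqref{wsys} holds in Duhamel form. This is the same as the class $w\in C(J;L^2)\cap L^2_{\rm loc}(J;H^1_0)$ used in \cite{XXZ}; see Remark \ref{class}.

\subsection{Main result}

\begin{theorem}[Quantitative rapid stabilization]\label{main}
Let $D=31$. For every $\lambda>2\pi^2$ there is a linear feedback law $\mathcal K_\lambda:\mathcal H\to\mathbb R$, depending only on $a$ and on the first $N=\lfloor\sqrt{2\lambda+1}/\pi\rfloor$ Fourier coefficients of $y-a\psi$, for which the following holds. If $s\ge0$ and $\|(y_0,a_0)\|_{\mathcal H}\le e^{-D\sqrt\lambda}$, then \eqref{sys} with $u(t)=\mathcal K_\lambda(y(t),a(t))$ has a unique solution $(y,a)\in C([s,+\infty);\mathcal H)$, and
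\begin{equation}\label{decay}
|u(t)|+\|(y(t),a(t))\|_{\mathcal H}\le e^{D\sqrt\lambda}e^{-\lambda(t-s)}\|(y_0,a_0)\|_{\mathcal H},\qquad\forall t\ge s.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{XXZ} is this statement with $\sqrt\lambda\ln\lambda$ in place of $\sqrt\lambda$, in both the radius and the cost, and with an unspecified $D$. Since $\ln\lambda>1$, it follows from Theorem \ref{main}, and the same modes are used. The proof is shorter for two reasons.
\begin{itemize}
\item[1.] One explicit matrix $P$ provides both the gain and the Lyapunov function, and its diagonal is known in closed form. There is no need for Ackermann's formula, Vandermonde matrices, eigenvectors or bounds on a matrix exponential. Moreover, the low modes dissipate $\frac12u^2$, which pays for the effect of the control on the high modes. No weight has to be tuned.
\item[2.] The whole contribution of the nonlinearity to the derivative of the Lyapunov function is $\int_0^1y^3(h-y)\,dx$, where $h$ depends only on the low modes. The pointwise bound $y^3(h-y)\le h^4$ closes the estimate. It applies directly to $L^2$ data and gives global existence at the same time, so the compatibility condition, the $H^1$ estimate and the smoothing step all disappear.
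\end{itemize}

\begin{remark}
Two comments may help to place the argument.
\begin{itemize}
\item[1.] The lifting $w=y-a\psi$, the choice of $N$ and the low/high form of the Lyapunov function are taken from \cite{X,XZ,XXZ}.
\item[2.] Absorbing a term into $-\int y^4$ is a standard device, used in \cite[Appendix C]{XXZ} to prove global existence. We apply it to the Lyapunov function itself. It relies on the sign of the Allen--Cahn nonlinearity, whereas the Lyapunov estimate of \cite{XXZ} does not.
\end{itemize}
\end{remark}

With the logarithm removed, the time iteration of \cite{CN,X} improves the control cost $e^{Q_p/T^p}$, $p>1$, found in \cite{XXZ}.

\begin{corollary}[Null controllability with explicit control costs]\label{null}
Let $Q=6D^2$ and $T\in(0,1)$. There is a piecewise linear feedback law on $[0,T)$ such that, whenever $s=0$ and $\|(y_0,a_0)\|_{\mathcal H}\le e^{-Q/T}$, the closed-loop solution of \eqref{sys} tends to $0$ in $\mathcal H$ as $t\to T^-$, and $\|u\|_{L^\infty(0,T)}\le e^{Q/T}\|(y_0,a_0)\|_{\mathcal H}$.
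\end{corollary}

\noindent\textbf{Organization of the paper.} Section \ref{design} defines the feedback law, Section \ref{low} bounds the matrix $P$, and Section \ref{proof} proves Theorem \ref{main}. Appendix \ref{wp} contains the routine proof of local well-posedness, and Appendix \ref{nc} proves Corollary \ref{null}.\\[-2mm]

\noindent\textbf{Notation.} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, and $|\cdot|_2$ for the Euclidean norm. Vectors and matrices are indexed by $0,\dots,N$. For symmetric matrices, $P\preceq P'$ means that $P'-P$ is nonnegative definite. Since $\lambda>2\pi^2$, we have $N+1\le\lambda$ and $4\lambda\le e^{\sqrt\lambda}$; these bounds are used freely to absorb constants and powers of $\lambda$.

\section{Control design}\label{design}

For $n\ge1$, let $\varphi_n(x)=\sqrt2\sin(n\pi x)$ and $w_n=\langle w,\varphi_n\rangle$. Set
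$$\mu_0=1-\frac{\pi^2}{4},\quad b_0=1,\qquad\mu_n=1-n^2\pi^2,\quad b_n=-\langle\psi,\varphi_n\rangle=-\frac{4\sqrt2\,n}{(4n^2-1)\pi}\quad(n\ge1).$$

\noindent\textbf{Selection of the modes.} The choice $N=\lfloor\sqrt{2\lambda+1}/\pi\rfloor$ means that
\begin{equation}\label{N}
-2\lambda\le\mu_n<0\quad\text{for }0\le n\le N,\qquad\mu_n<-2\lambda\quad\text{for }n>N.
\end{equation}
We split the state into $Y=(a,w_1,\dots,w_N)^\top$ and $w^\perp=\sum_{n>N}w_n\varphi_n$. By \eqref{wsys}, along any solution $Y$ is locally absolutely continuous and
\begin{equation}\label{Y}
Y_t=A_0Y+B_0u+R,
\end{equation}
where
$$A_0={\rm diag}(\mu_0,\dots,\mu_N),\quad B_0=(b_0,\dots,b_N)^\top,\quad R=-\big(0,\langle y^3,\varphi_1\rangle,\dots,\langle y^3,\varphi_N\rangle\big)^\top.$$
Bessel's inequality and $\|\psi\|^2=\frac12$ give $|B_0|_2^2\le\frac32$. The following standard lemma is proved in Appendix \ref{wp}.

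\begin{lemma}\label{local}
Let $\mathcal K$ be a bounded linear functional on $\mathcal H$. For every $(y_0,a_0)\in\mathcal H$, the system \eqref{sys} with $u=\mathcal K(y,a)$ has a unique maximal solution, defined on an interval $[s,T^*)$. If this solution is bounded in $\mathcal H$, then $T^*=+\infty$. Moreover, $\|w^\perp\|^2$ is locally absolutely continuous and, for a.e.\ $t\in(s,T^*)$,
\begin{equation}\label{high}
\frac12\frac{d}{dt}\|w^\perp\|^2=\sum_{n>N}\mu_nw_n^2-u\langle\psi,w^\perp\rangle-\langle y^3,w^\perp\rangle.
\end{equation}
\end{lemma}

\noindent\textbf{Selection of the gain.} For $0\le n\le N$, put $\alpha_n=\mu_n+3\lambda\in[\lambda,3\lambda)$, and define the Gramian
\begin{equation}\label{G}
G=\Big(\frac{b_mb_n}{\alpha_m+\alpha_n}\Big)_{0\le m,n\le N}.
\end{equation}
We have $\xi^\top G\xi=\int_0^\infty\big(\sum_n\xi_nb_ne^{-\alpha_nt}\big)^2dt$ for $\xi\in\mathbb R^{N+1}$. The $\alpha_n$ are distinct and the $b_n$ are nonzero, so $G$ is positive definite. We set
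\begin{equation}\label{K}
P=G^{-1},\qquad u=\mathcal K_\lambda(y,a):=-B_0^\top PY.
\end{equation}

Entry by entry, \eqref{G} says that $A_0G+GA_0+6\lambda G=B_0B_0^\top$. Multiplying by $P$ on both sides gives $PA_0+A_0P+6\lambda P=PB_0B_0^\top P$, that is, $Y^\top PA_0Y=-3\lambda Y^\top PY+\frac12u^2$. Since $Y^\top PB_0u=-u^2$, we obtain
\begin{equation}\label{bass}
Y^\top P(A_0Y+B_0u)=-3\lambda\,Y^\top PY-\frac12u^2.
\end{equation}

\section{Quantitative low-frequency estimates}\label{low}

All the dependence on $\lambda$ comes from the next statement.

\begin{proposition}[Bounds for the inverse Gramian]\label{P}
For every $\lambda>2\pi^2$,
$$I\preceq P\preceq e^{11\sqrt\lambda}I.$$
\end{proposition}

\begin{proof}
The eigenvalues of a positive definite matrix are at most its trace. Since ${\rm tr}\,G\le|B_0|_2^2/(2\lambda)\le1$, we have $P\succeq I$. It remains to bound ${\rm tr}\,P$.

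Fix $n$, let $C=\big(\frac{1}{\alpha_i+\alpha_j}\big)_{0\le i,j\le N}$, and let $C^{(n)}$ be $C$ with row and column $n$ deleted. The Schur complement of the entry $C_{nn}=\frac1{2\alpha_n}$ has entries
$$\frac1{\alpha_i+\alpha_j}-\frac{2\alpha_n}{(\alpha_i+\alpha_n)(\alpha_j+\alpha_n)}=\frac{r_ir_j}{\alpha_i+\alpha_j}\quad(i,j\ne n),\qquad r_i:=\frac{\alpha_i-\alpha_n}{\alpha_i+\alpha_n}.$$
Hence $\det C=\frac{1}{2\alpha_n}\big(\prod_{m\ne n}r_m^2\big)\det C^{(n)}$, which is the recursion behind Cauchy's determinant formula. By Cramer's rule,
\begin{equation}\label{diag}
P_{nn}=\frac{(C^{-1})_{nn}}{b_n^2}=\frac{2\alpha_n}{b_n^2}\prod_{m\ne n}\Big(\frac{\alpha_m+\alpha_n}{\alpha_m-\alpha_n}\Big)^2.
\end{equation}

Now $\alpha_m+\alpha_n\le6\lambda$, while $|\alpha_m-\alpha_n|=|\mu_m-\mu_n|\ge\frac34\pi^2(m-n)^2\ge6(m-n)^2$. Using $x^k/k!\le e^x$ with $x=\sqrt\lambda$, we get
\begin{equation}\label{prod}
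\prod_{m\ne n}\frac{\alpha_m+\alpha_n}{|\alpha_m-\alpha_n|}\le\prod_{m\ne n}\frac{\lambda}{(m-n)^2}=\bigg(\frac{\lambda^{n/2}}{n!}\cdot\frac{\lambda^{(N-n)/2}}{(N-n)!}\bigg)^2\le e^{4\sqrt\lambda}.
\end{equation}
Finally, $b_0=1$, and $b_n^{-2}\le n^2\pi^2/2\le2\lambda$ for $1\le n\le N$. Therefore
$${\rm tr}\,P\le(N+1)\cdot6\lambda\cdot2\lambda\cdot e^{8\sqrt\lambda}\le12\lambda^3e^{8\sqrt\lambda}\le e^{11\sqrt\lambda}.\qedhere$$
\end{proof}

\begin{remark}
The logarithm in \cite{XXZ} comes from a factor $\lambda^N$. The same factor is present in \eqref{prod}, but it is divided by the factorials that the spectral gaps provide.
\end{remark}

\section{Proof of quantitative rapid stabilization; Theorem \ref{main}}\label{proof}

Let $(y,a)$ be the maximal solution on $[s,T^*)$ given by Lemma \ref{local} for the feedback law \eqref{K}. Define
$$V=Y^\top PY+\|w^\perp\|^2.$$
Since $|Y|_2^2+\|w^\perp\|^2=a^2+\|w\|^2$, Proposition \ref{P} gives
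$$a^2+\|w\|^2\le V\le e^{11\sqrt\lambda}\big(a^2+\|w\|^2\big),\qquad|u|\le2e^{11\sqrt\lambda}V^{1/2}.$$
Also $\|(y,a)\|_{\mathcal H}\le\|w\|+2|a|$ and $\|w\|+|a|\le2\|(y,a)\|_{\mathcal H}$. Hence
\begin{equation}\label{equiv}
|u|+\|(y,a)\|_{\mathcal H}\le e^{12\sqrt\lambda}V^{1/2},\qquad V^{1/2}\le e^{6\sqrt\lambda}\|(y,a)\|_{\mathcal H}.
\end{equation}

\noindent\textbf{Step 1. We derive a closed differential inequality for $V$.}\\[-2mm]

The function $V$ is locally absolutely continuous. By \eqref{N}, \eqref{Y}, \eqref{high} and \eqref{bass}, for a.e.\ $t$,
\begin{equation}\label{dV}
\frac12V_t\le-3\lambda Y^\top PY-2\lambda\|w^\perp\|^2+\Big[-\frac12u^2-u\langle\psi,w^\perp\rangle\Big]+\Big[Y^\top PR-\langle y^3,w^\perp\rangle\Big].
\end{equation}
The first bracket is at most $\frac12\langle\psi,w^\perp\rangle^2\le\frac14\|w^\perp\|^2$.

In the second bracket, insert the definition of $R$ and $w^\perp=y-a\psi-\sum_{n=1}^Nw_n\varphi_n$. This gives
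$$Y^\top PR-\langle y^3,w^\perp\rangle=\int_0^1y^3(h-y)\,dx,\qquad h:=a\psi+\sum_{n=1}^N\big(w_n-(PY)_n\big)\varphi_n.$$
Pointwise,
$$y^3(h-y)\le|y|^3(|h|-|y|)\le h^4,$$
because the middle expression is nonpositive unless $|y|<|h|$. As $|\psi|\le1$ and $|\varphi_n|\le\sqrt2$, the Cauchy--Schwarz inequality and Proposition \ref{P} yield
$$\|h\|_{L^\infty}\le\sqrt{2(N+1)}\,\big(|Y|_2+|PY|_2\big)\le e^{12\sqrt\lambda}V^{1/2}.$$
So the second bracket is at most $e^{48\sqrt\lambda}V^2$. Since $2\lambda-\frac14\ge\lambda+1$, \eqref{dV} becomes
\begin{equation}\label{ode}
\frac12V_t\le-(\lambda+1)V+e^{48\sqrt\lambda}V^2\qquad\text{a.e.\ on }(s,T^*).
\end{equation}

\noindent\textbf{Step 2. We deduce global existence and decay.}\\[-2mm]

Assume that $\|(y_0,a_0)\|_{\mathcal H}\le e^{-31\sqrt\lambda}$. Then $V(s)\le e^{-50\sqrt\lambda}$ by \eqref{equiv}. Let $[s,t^*)\subset[s,T^*)$ be the largest interval on which $V<e^{-48\sqrt\lambda}$. On this interval \eqref{ode} gives $V_t\le-2\lambda V$, so that
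$$V(t)\le e^{-2\lambda(t-s)}V(s)\le e^{-50\sqrt\lambda}.$$
By continuity of $V$, this forces $t^*=T^*$. The solution is thus bounded in $\mathcal H$, and $T^*=+\infty$ by Lemma \ref{local}, which also gives uniqueness. Using \eqref{equiv} once more,
$$|u(t)|+\|(y(t),a(t))\|_{\mathcal H}\le e^{18\sqrt\lambda}e^{-\lambda(t-s)}\|(y_0,a_0)\|_{\mathcal H},\qquad\forall t\ge s.$$
This implies \eqref{decay}, and Theorem \ref{main} is proved.\hfill$\square$

\begin{appendices}

\section{Well-posedness; proof of Lemma \ref{local}}\label{wp}

Let $0<T\le1$, $J=[s,s+T]$ and $\Omega_T=J\times(0,1)$.\\[-2mm]

\noindent\textbf{Step 1. The linear equation.} Given $z_0\in L^2(0,1)$ and $f\in L^1(J;L^2(0,1))$, let $z\in C(J;L^2(0,1))$ be the mild solution of $z_t=z_{xx}+f$ with homogeneous Dirichlet conditions and $z(s)=z_0$. Its Fourier coefficients satisfy $z_n'=-n^2\pi^2z_n+f_n$. Multiply by $z_n$, integrate in time and sum over $n$. By monotone and dominated convergence, $z\in L^2(J;H^1_0(0,1))$ and
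\begin{equation}\label{energy}
\frac12\|z(t)\|^2+\int_s^t\|z_x\|^2d\tau=\frac12\|z_0\|^2+\int_s^t\langle f,z\rangle\,d\tau.
\end{equation}
With $m=\|z_0\|+\|f\|_{L^1(J;L^2)}$, Duhamel's formula gives $\|z(t)\|\le m$, and then \eqref{energy} gives $\int_J\|z_x\|^2dt\le m^2$. Since $\|z\|_{L^\infty}^2\le2\|z\|\,\|z_x\|$, it follows that
\begin{equation}\label{L6}
\|z\|_{L^6(\Omega_T)}^6\le4\int_J\|z\|^4\|z_x\|^2dt\le4m^6.
\end{equation}

\noindent\textbf{Step 2. The fixed point.} Write $X=(w,a)$ and $X_0=(y_0-a_0\psi,a_0)$. Let $E=L^1(J;\mathcal H)$. For $g=(g_1,g_2)\in E$, let $X[g]$ be the mild solution of $w_t=w_{xx}+g_1$, $a_t=g_2$ with homogeneous Dirichlet conditions and $X(s)=X_0$. With $y=w+a\psi$ and $u=\mathcal K(y,a)$, put
$$\Gamma(g)=\big(w-\psi u-y^3,\ \mu_0a+u\big).$$
The solutions on $J$ are exactly the $X[g]$ with $g\in E$ and $\Gamma(g)=g$. By Step 1,
$$\|X[g]\|_{C(J;\mathcal H)}+\|y\|_{L^6(\Omega_T)}\le c\big(\|X_0\|_{\mathcal H}+\|g\|_E\big)$$
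with an absolute constant $c$, and the same holds for differences, without the term $X_0$. H\"older's inequality gives
$$\|y^3-\tilde y^3\|_{L^1(J;L^2)}\le\tfrac32\sqrt T\,\big(\|y\|_{L^6(\Omega_T)}^2+\|\tilde y\|_{L^6(\Omega_T)}^2\big)\|y-\tilde y\|_{L^6(\Omega_T)}.$$
Hence, if $\|X_0\|_{\mathcal H}$, $\|g\|_E$ and $\|\tilde g\|_E$ are at most $r$,
$$\|\Gamma(g)\|_E\le c_{\mathcal K}\sqrt T(1+r^2)\,r,\qquad\|\Gamma(g)-\Gamma(\tilde g)\|_E\le c_{\mathcal K}\sqrt T(1+r^2)\|g-\tilde g\|_E,$$
where $c_{\mathcal K}$ depends only on the norm of $\mathcal K$. For $T=T(r,\mathcal K)$ small, $\Gamma$ is a contraction of the closed ball of radius $r$ in $E$, and a local solution exists.

The source terms of any two solutions with the same datum lie in such a ball if $r$ is large. The two solutions therefore agree for a short time and, by continuity and restarting, on their common interval. Since $T$ depends only on $r$ and $\mathcal K$, a bounded maximal solution is global. Finally, \eqref{high} is the derivative of \eqref{energy} for $z=w^\perp$, whose source term is the projection of $w-\psi u-y^3$ onto the modes $n>N$.\hfill$\square$

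\begin{remark}\label{class}
By Step 1, every solution has $w\in L^2_{\rm loc}([s,T^*);H^1_0)$. Conversely, $w\in C(J;L^2)\cap L^2(J;H^1_0)$ implies $y^3\in L^2(\Omega_T)$ by the first inequality in \eqref{L6}. So our solutions are those of \cite{XXZ}.

Uniqueness even holds among all $(y,a)\in C(J;\mathcal H)$ that satisfy Duhamel's formula with only $y^3\in L^1(\Omega_T)$. Indeed, for $k(t)=\|y(t)\|_{L^\infty}$ the heat kernel bounds give
$$k(t)\le c(t-s)^{-1/4}+c\int_s^t(t-\tau)^{-1/2}\|y(\tau)\|_{L^3}^3\,d\tau,$$
with $c$ depending on the solution. Young's convolution inequality yields $k\in L^{3/2}(J)$. Then $\|y\|_{L^3}^3\le k\|y\|^2\in L^{3/2}(J)$, and a second application yields $k\in L^3(J)$. Hence $\|y^3\|\le k^2\|y\|\in L^1(J)$, and $(y,a)$ is a solution in our sense.
\end{remark}

\section{Proof of the null controllability; Corollary \ref{null}}\label{nc}

For $n\ge0$, let
$$T_n=(1-2^{-n})T,\qquad\theta_n=2^nQ/T,\qquad\ell_n=(\theta_n/D)^2>2\pi^2,$$
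and use the feedback law $\mathcal K_{\ell_n}$ on $[T_n,T_{n+1})$. Since $Q=6D^2$, we have $D\sqrt{\ell_n}=\theta_n$ and $\ell_n(T_{n+1}-T_n)=3\theta_n$.

Write $x_n=\|(y(T_n),a(T_n))\|_{\mathcal H}$, so that $x_0\le e^{-\theta_0}$. We show by induction that $x_n\le e^{2\theta_0-2\theta_n}x_0$. This is clear for $n=0$. If it holds for some $n$, then $x_n\le e^{-\theta_n}$, so Theorem \ref{main} applies on $[T_n,T_{n+1}]$ and gives
$$x_{n+1}\le e^{-2\theta_n}x_n\le e^{2\theta_0-2\theta_{n+1}}x_0.$$
On $[T_n,T_{n+1})$, the same theorem gives
$$|u(t)|+\|(y(t),a(t))\|_{\mathcal H}\le e^{\theta_n}x_n\le e^{2\theta_0-\theta_n}x_0.$$
The right-hand side is at most $e^{Q/T}x_0$ and tends to $0$ as $n\to\infty$.\hfill$\square$

\end{appendices}

\end{document}
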